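\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\Ac{\mathcal A}
\def\Oc{\mathcal O}
\def\Uc{\mathcal U}
\def\arw{\longrightarrow}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rea}{Re}

\title{Fano partners: Hodge structures and derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
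We call a Fano manifold $X$ a partner of a smooth projective variety $Y$ if $D^b(Y)$ embeds in $D^b(X)$ and the complement carries only Hodge classes, as happens when it is generated by an exceptional collection. We prove that the transcendental Hodge structures of $X$ and $Y$ then agree degree by degree, through an algebraic cycle, and that $c_1(Y)$ acts on them like an ample class. It follows that the Fano/general type duality known for complete intersections fails in general: abelian varieties of dimension at least two, hyperk\"ahler manifolds of dimension at least four and irregular minimal varieties of even dimension have no Fano partner of any dimension. For arbitrary Fano hosts we obtain lower bounds on the dimension which go beyond those given by Hochschild homology, and which are attained.
\end{abstract}

\maketitle

\subsection*{Keywords}
14J45 Fano varieties; 14F08 derived categories of sheaves; 14C30 Hodge theory.

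\section{Introduction}

A \emph{Fano host} of a smooth projective variety $Y$ is a Fano manifold $X$ with a fully faithful functor $D^b(Y)\to D^b(X)$, and the \emph{Fano dimension} of $Y$ is the least dimension of a host. Bondal asked whether a host always exists. This is known for complete intersections \cite{kkll}, for curves \cite{narasimhan,fonarevkuznetsov} and for varieties of lines on cubics \cite{bfr}; see \cite{kiemlee,tufo} for further examples.

Many of the known hosts contain nothing but $D^b(Y)$ and an exceptional collection. This is the case for complete intersections, and for the zero loci attached to a generalized roof by Fatighenti, Kapustka, Mongardi and Rampazzo \cite{fkmr}. Those authors compare a variety of general type with a Fano variety sharing its \emph{Hodge-theoretical core}, and they regard this Fano/general type duality as the cohomological counterpart of a derived embedding. Two questions arise. Does the categorical duality always imply the Hodge-theoretical one? Does every variety, or at least every variety of general type, take part in such a duality?

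We answer the first question positively and the second negatively, with no restriction on the dimension or on the construction of the Fano manifold. We do not settle Bondal's question itself: our obstruction forces a host to have additional transcendental cohomology, but it does not prevent a host from existing.

\subsubsection*{Hodge-theoretical results}
Write $H^j_{\rm tr}$ for the sum of the simple sub-Hodge structures of $H^j(-,\QQ)$ which are not of Tate type. We call a host $X$ a \emph{Fano partner} of $Y$ if all of $H^*_{\rm tr}(X)$ comes from $Y$ (Definition \ref{def:partner}). This holds whenever the complement of $D^b(Y)$ is generated by an exceptional collection.

\begin{theorem}\label{thm:intro}
Let $X$ be a Fano partner of a smooth projective variety $Y$ with $H^*_{\rm tr}(Y)\neq0$. Put $N=\dim X$ and $n=\dim Y$. Then $N-n$ is even, and:
\begin{enumerate}
\item the component of codimension $(N+n)/2$ of the Mukai vector of the kernel induces isomorphisms of Hodge structures
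\[
H^{n+j}_{\rm tr}(Y)\xrightarrow{\ \sim\ }H^{N+j}_{\rm tr}(X)\bigl(\tfrac{N-n}{2}\bigr)\qquad\text{for all }j,
\]
compatible with Poincar\'e duality and with multiplication by the first Chern class;
\item on $H^*_{\rm tr}(Y)$ the class $c_1(Y)$ satisfies the hard Lefschetz theorem and the Hodge--Riemann relations, with the signs of an ample class.
\end{enumerate}
\end{theorem}

A Fourier--Mukai functor preserves $p-q$ but mixes cohomological degrees, so the point of (1) is that the degree is recovered. Orlov's conjectures on motives \cite{orlovmotives} predict statements of this kind. For arbitrary varieties the middle component of the Mukai vector need not be invertible, even for an equivalence and after twisting by line bundles \cite{matuyang}. In (2), note that no positivity is assumed on $Y$.

\subsubsection*{Obstructions to the duality}
The signs in (2) are often incompatible with the positivity of $K_Y$. By Corollaries \ref{cor:nef} and \ref{cor:list}, the following varieties have no Fano partner:
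\begin{itemize}
\item[$\circ$] varieties with nef canonical class and $h^{p,q}\neq0$ for some $p\neq q$ with $n-p-q$ odd, for instance irregular canonically polarized varieties of even dimension;
\item[$\circ$] varieties with $c_1=0$ and $h^{p,q}\neq0$ for some $p\neq q$ with $p+q\neq n$;
\item[$\circ$] non-uniruled varieties of dimension $n\geq2$ with a nonzero holomorphic $(n-1)$-form.
\end{itemize}
Some of them are known to have Fano hosts, and some have a \emph{weak} Fano host with exceptional complement (Section \ref{sec:examples}).

\subsubsection*{Derived embeddings and Fano dimension}
If $h^{p,q}(Y)\neq0$ with $p>q$, additivity of Hochschild homology shows that every host has dimension at least $p-q+2$, see \cite{kiemlee}. The following improvement makes no assumption on the complement.

\begin{theorem}\label{thm:introbound}
Let $X$ be a Fano host of an $n$-dimensional smooth projective variety $Y$. If $h^{p,q}(Y)\neq0$ with $p>q$ and $p+q\leq n$, then
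\[
\dim X\ \geq\ p-q+2+\min(n-p-q,\,2).
\]
If $n\geq2$, $Y$ is not uniruled and $h^{n-1,0}(Y)\neq0$, then $\dim X\geq n+3$.
\end{theorem}

The first bound is attained for each of the three values of the minimum. The second shows that every irregular surface hosted by a Fano fourfold is ruled. We also treat noncommutative visitors: a noncommutative abelian surface is never the complement of an exceptional collection on a Fano manifold, and it does not embed in any Fano fourfold (Corollary \ref{cor:cy}).

\subsubsection*{Method and earlier work}
The proofs use only the Euler form on cohomology \cite{caldararu,huybrechts}, its Serre operator, and the Hodge--Riemann relations. That the degree filtration of a Fano manifold is the monodromy filtration of its Serre operator is known, see \cite{kkp}. Signatures of the Hermitian forms on Hochschild homology were used by Abuaf \cite{abuaf} to study derived equivalences. The dictionary between nonsymmetric forms and polarized nilpotent operators is familiar from singularity theory \cite{balnojanhertling}. We add two observations. Positivity forces the monodromy filtration to agree with \emph{any} compatible grading, and a weaker positivity passes to arbitrary admissible subcategories.

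\section{Construction}

Varieties are smooth, projective and connected over $\CC$, and cohomology has rational coefficients unless stated otherwise.

\subsection{Hodge cores}
For a variety $Z$ of dimension $m$ we put
\[
H(Z):=\bigoplus_j H^j(Z,\QQ)(\lfloor j/2\rfloor).
\]
This is a sum of polarizable Hodge structures of weights $0$ and $1$, hence it is semisimple. From now on $V$ denotes a simple polarizable Hodge structure of weight $w\in\{0,1\}$. Its \emph{level} is the largest $p-q$ with $V^{p,q}\neq0$, and it is positive unless $V=\QQ$.

Let $H_V(Z)=\bigoplus_jH^j_V(Z)$ be the $V$-isotypic component of $H(Z)$. Up to the twist, $H^j_{\rm tr}(Z)$ is the sum of the $H^j_V(Z)$ with $V\neq\QQ$. Each $H_V(Z)$ is stable under multiplication by divisor classes. Since $V^\vee\simeq V(w)$, Poincar\'e duality restricts to a perfect pairing between $H^j_V(Z)$ and $H^{2m-j}_V(Z)$.

\begin{definition}
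We say that $V$ \emph{occurs} in $Z$ if $H_V(Z)\neq0$. Its \emph{depth} $\delta_V(Z)$ is then the largest $\ell$ such that $H^{m-\ell}_V(Z)\neq0$.
\end{definition}

We have $\delta_V(Z)\geq0$ and $\delta_V(Z)\equiv m-w \pmod 2$.

\subsection{The Euler form}
For $a\in H^j(Z)$ put $a^\star=(-1)^{j(j-1)/2}a$, and extend linearly. Then $(ab)^\star=b^\star a^\star$. Moreover $(p_*a)^\star=(-1)^dp_*(a^\star)$ for a projection $p$ with fibres of dimension $d$. Let $L$ be multiplication by $c_1(Z)$. The \emph{Euler form} and the \emph{Serre operator} are
\[
\chi(a,b):=\int_Z a^\star\, e^{L/2}b,\qquad S:=(-1)^me^{-L}.
\]
The form $\chi$ is nondegenerate on each $H_V(Z)$. Applying $\star$ to the integrand gives
\begin{equation}\label{eq:serre}
\chi(b,a)=\chi(a,Sb),
\end{equation}
so $S$ is determined by $\chi$.

Let $C$ be the Weil operator, equal to $i^{p-q}$ on $H^{p,q}$. It is real, it preserves $\chi$, and $C^2=(-1)^w$ on $H_V(Z)_\CC$. We introduce the sesquilinear forms
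\[
Q(a,b):=\int_Z(Ca)^\star\,\overline b,\qquad B(a,b):=\chi(Ca,\overline b)=Q(a,e^{L/2}b).
\]
With these conventions, the Hodge--Riemann relations for an ample class $\omega$ \cite[Chapter 6]{voisin} read
\begin{equation}\label{eq:HR}
Q(a,\omega^\ell a)>0\qquad\text{for }0\neq a\in H^{m-\ell}(Z,\CC)\text{ with }\omega^{\ell+1}a=0.
\end{equation}
The sign depends neither on $m$ nor on $\ell$. This allows us to compare varieties of different dimensions.

\subsection{Hosts and partners}
A Fourier--Mukai functor $\Phi:D^b(Y)\to D^b(X)$ with kernel $P$ induces
\[
\Phi^H(a)=p_{X*}\bigl(p_Y^*a\cdot v(P)\bigr),\qquad v(P)=\ch(P)\sqrt{\td_{Y\times X}}.
\]
This is a morphism of Hodge structures $H(Y)\to H(X)$, and it is compatible with convolution of kernels \cite[Chapter 5]{huybrechts}. A fully faithful exact functor is of Fourier--Mukai type, with a unique kernel \cite[Theorem 5.14]{huybrechts}. The next lemma is standard; we include the proof because the signs on odd cohomology matter.

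\begin{lemma}\label{lem:adjoint}
Let $\Psi$ be the right adjoint of $\Phi$. Then $\chi(\Phi^Ha,b)=\chi(a,\Psi^Hb)$. If $\Phi$ is fully faithful, then $\Phi^H:H_V(Y)\to H_V(X)$ is injective and preserves $\chi$ and $B$.
\end{lemma}

\begin{proof}
Let $n=\dim Y$. The kernel of $\Psi$ is $P^\vee\otimes p_Y^*\omega_Y[n]$. Since $\td^\star=e^{-c_1}\td$, its Mukai vector is $(-1)^nv(P)^\star e^{(c_1(X)-c_1(Y))/2}$. Therefore
\[
\chi(\Phi^Ha,b)=(-1)^n\int_{Y\times X}a^\star\,v(P)^\star\,e^{c_1(X)/2}\,b=\chi(a,\Psi^Hb).
\]
If $\Phi$ is fully faithful then $\Psi^H\Phi^H=\mathrm{id}$. Finally, $\Phi^H$ is real and commutes with $C$.
\end{proof}

\begin{definition}\label{def:partner}
Let $X$ be a Fano manifold and $\Phi:D^b(Y)\to D^b(X)$ a fully faithful functor. We say that $Y$ \emph{exhausts} $V$ if $\Phi^H(H_V(Y))=H_V(X)\neq0$. We call $X$ a \emph{Fano partner} of $Y$ if $Y$ exhausts every $V\neq\QQ$ occurring in $X$.
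\end{definition}

\begin{remark}\label{rem:exceptional}
Suppose that the orthogonal of $D^b(Y)$ is generated by an exceptional collection $E_1,\dots,E_r$. The kernel of the cone of $\Phi\Psi\to\mathrm{id}$ is then an iterated extension of external products $F_i\boxtimes E_i$. Hence $H(X)$ is spanned by $\im\Phi^H$ and the Hodge classes $v(E_i)$, and $X$ is a partner of $Y$.
\end{remark}

\section{Hodge theoretical analysis: Fano vs general type scenario}

We first restate the Hodge--Riemann relations on a Fano manifold without mentioning the grading.

\begin{lemma}\label{lem:positivity}
Let $X$ be a Fano manifold and $\ell\geq0$. If $a\in H_V(X)_\CC$ satisfies $L^{\ell+1}a=0$ and $a\notin\ker L^\ell+\im L$, then $B(a,L^\ell a)>0$.
\end{lemma}

\begin{proof}
Let $N=\dim X$. The class $c_1(X)$ is ample, so $L$ induces a Lefschetz decomposition of $H_V(X)$. The operator $L^{\ell+1}$ is injective in degrees less than $N-\ell$. Thus $a=a_0+a'$, where $a_0$ is primitive of degree $N-\ell$ and $a'$ has larger degrees. Every class of degree larger than $N-\ell$ is the sum of an element of $\im L$ and a primitive class killed by $L^\ell$. Hence $a_0\neq0$. For degree reasons $B(a,L^\ell a)=Q(a_0,L^\ell a_0)$, which is positive by \eqref{eq:HR}.
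\end{proof}

Theorem \ref{thm:intro} follows by applying the next result to every $V\neq\QQ$ which occurs.

\begin{theorem}\label{thm:hodge}
Let $X$ be a Fano host of $Y$, with kernel $P$, and put $N=\dim X$, $n=\dim Y$. Suppose that $Y$ exhausts $V$. Then $N\equiv n\pmod2$, and:
\begin{enumerate}
\item the component of $v(P)$ of codimension $(N+n)/2$ induces isomorphisms of Hodge structures $\gamma:H_V^{n+j}(Y)\to H_V^{N+j}(X)$ for all $j$; they commute with $L$ and preserve the pairing $\int a^\star b$;
\item for all $\ell\geq0$ the map $L^\ell:H_V^{n-\ell}(Y)\to H_V^{n+\ell}(Y)$ is bijective, and $Q(a,L^\ell a)>0$ for every nonzero $a\in H_V^{n-\ell}(Y)_\CC$ with $L^{\ell+1}a=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:adjoint}, the map $\phi=\Phi^H:H_V(Y)\to H_V(X)$ is an isomorphism preserving $\chi$ and $B$. By \eqref{eq:serre} it commutes with the Serre operators. Comparing their eigenvalues we get $(-1)^n=(-1)^N$. Taking logarithms of their unipotent parts we get $\phi L=L\phi$. Consequently the conclusion of Lemma \ref{lem:positivity} holds on $H_V(Y)_\CC$.

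A finite-dimensional graded $\CC[L]$-module is a direct sum of cyclic modules with homogeneous generators. Fix such a decomposition of $H_V(Y)_\CC$, and consider one summand, with basis
\[
a,\ La,\ \dots,\ L^\ell a,\qquad a\in H^d_V(Y)_\CC,\qquad L^{\ell+1}a=0.
\]
Projecting onto this summand shows that $a\notin\ker L^\ell+\im L$. Hence
\[
0<B(a,L^\ell a)=Q(a,L^\ell a).
\]
The integrand on the right has degree $2d+2\ell$, so $d=n-\ell$. Every summand is therefore symmetric around the middle degree, which is the hard Lefschetz property. A nonzero primitive class of degree $n-\ell$ does not lie in $\ker L^\ell+\im L$, so the same inequality applies to it. This proves (2).

Now let $Z$ be either $X$ or $Y$, and $m=\dim Z$. In a summand as above, $L^ta$ has degree $m+t-(\ell-t)$. It follows that on $H_V(Z)$
\[
H_V^{\geq m+j}(Z)=\sum_{s,t\geq0,\ t-s\geq j}\im L^t\cap\ker L^{s+1}.
\]
Since $\phi$ commutes with $L$, it maps $H_V^{\geq n+j}(Y)$ onto $H_V^{\geq N+j}(X)$. It therefore induces an isomorphism $\gamma$ of the associated graded spaces, which commutes with $L$. The component of $v(P)$ of codimension $r$ raises degrees by $2r-2n$, so $\gamma$ is induced by the one with $r=(N+n)/2$. Finally, for $a\in H_V^{n+j}(Y)$ and $b\in H_V^{n-j}(Y)$, only the leading terms contribute to the Euler form:
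\[
\int_Ya^\star b=\chi(a,b)=\chi(\phi a,\phi b)=\int_X(\gamma a)^\star\,\gamma b.\qedhere
\]
\end{proof}

\begin{remark}
A partner of $Y$ is a partner of every $Y'$ with $D^b(Y')\simeq D^b(Y)$, and $\dim Y'=\dim Y$. Thus, for varieties with a Fano partner, the Hodge structures $H^j_{\rm tr}$ and the Hodge numbers $h^{p,q}$ with $p\neq q$ are derived invariants.
\end{remark}

We now compare Theorem \ref{thm:hodge} with the positivity of the canonical class.

\begin{lemma}\label{lem:canonical}
Let $Y$ be a variety of dimension $n$.
\begin{enumerate}
\item If $K_Y$ is nef and $\ell=\delta_V(Y)$, then $(-1)^\ell Q(a,L^\ell a)\geq0$ for all $a\in H_V^{n-\ell}(Y)_\CC$.
\item If $Y$ is not uniruled, then $Q(a,La)\leq0$ for all $a\in H^{n-1,0}(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $H_V^{n+\ell+2}(Y)=0$, so $a$ is primitive for every ample class $\omega$. Apply \eqref{eq:HR} and let $\omega$ tend to $K_Y$.

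In (2), let $D$ be a prime divisor and $\widetilde D\to D$ a resolution. Then
\[
Q(a,[D]a)=\int_{\widetilde D}i^{(n-1)^2}a\wedge\overline a\geq0.
\]
The canonical class of a non-uniruled projective manifold is pseudo-effective \cite{bdpp}, so $Q(a,K_Ya)\geq0$.
\end{proof}

\begin{corollary}\label{cor:nef}
Let $K_Y$ be nef, and let $\nu$ be the largest integer with $c_1(Y)^\nu\neq0$. Suppose that $V$ occurs in $Y$, and that $\delta_V(Y)$ is odd or larger than $\nu$. Then every Fano host $X$ of $Y$ satisfies $\dim H_V(X)>\dim H_V(Y)$.

In particular, if $Y$ has a Fano partner and $h^{p,q}(Y)\neq0$ with $p\neq q$, then $n-p-q$ is even and $|n-p-q|\leq\nu$.
\end{corollary}

\begin{proof}
Suppose that $Y$ exhausts $V$. Put $\ell=\delta_V(Y)$ and choose $0\neq a\in H_V^{n-\ell}(Y)$. Then $L^{\ell+1}a=0$, so $Q(a,L^\ell a)>0$ by Theorem \ref{thm:hodge}. Hence $\ell\leq\nu$, and $\ell$ is even by Lemma \ref{lem:canonical}. For the last statement, choose $V\neq\QQ$ contributing to $H^{p,q}(Y)$. Its depth is at least $|n-p-q|$ and has the same parity.
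\end{proof}

\begin{corollary}\label{cor:list}
The following varieties have no Fano partner:
\begin{enumerate}
\item abelian varieties of dimension at least two and hyperk\"ahler manifolds of dimension at least four;
\item varieties with nef canonical class which have even dimension and $h^{1,0}\neq0$, or odd dimension and $h^{2,0}\neq0$;
\item non-uniruled varieties of dimension $n\geq2$ with $h^{n-1,0}\neq0$.
\end{enumerate}
In particular, their derived categories are not orthogonals of exceptional collections on Fano manifolds.
\end{corollary}

\begin{proof}
Cases (1) and (2) follow from Corollary \ref{cor:nef}. In case (3), choose $V$ such that $H_V^{n-1}(Y)_\CC$ contains a nonzero holomorphic form $a$. Then $V$ has level $n-1>0$. It cannot occur in degree less than $n-1$, so $\delta_V(Y)=1$ and $L^2a=0$. If $Y$ exhausted $V$, Theorem \ref{thm:hodge} would give $Q(a,La)>0$, against Lemma \ref{lem:canonical}. The last statement follows from Remark \ref{rem:exceptional}.
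\end{proof}

\subsection{Examples}\label{sec:examples}
We use the categorical Cayley trick \cite[Proposition 2.10]{orlovcayley}. Let $Y\subset G$ be the smooth zero locus of a regular section of a bundle of rank $r$, and let $M$ be the corresponding hyperplane section of the projectivized bundle. Then $D^b(M)$ has a semiorthogonal decomposition into $D^b(Y)$ and $r-1$ copies of $D^b(G)$.

\subsubsection{Generalized roofs}
Let $M\subset F(k,k+1,n)$ be a general divisor of class $\Oc(1,1)$, and let $Y_1\subset G(k,n)$ and $Y_2\subset G(k+1,n)$ be the associated zero loci \cite{fkmr}, assumed connected. Since $\omega_M^\vee=\Oc(k,n-k-1)$, the variety $M$ is a Fano partner of both. Theorem \ref{thm:intro} identifies the transcendental Hodge structures of $Y_1$ and $Y_2$, in agreement with \cite{fkmr}.

\subsubsection{A surface of general type with a host but no partner}
Let $\Gamma$ be a curve of genus two. It is hosted by a threefold $T$, the intersection of two quadrics in $\PP^5$ \cite{bondalorlov}. Hence $T\times T$ is a Fano host of the canonically polarized surface $\Gamma\times\Gamma$, which has no partner by Corollary \ref{cor:list}. The surface contains two copies of $H^1(\Gamma)$ in its odd cohomology, while $T\times T$ contains eight.

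\subsubsection{Weak Fano is not enough}
Let $F\subset G(2,6)$ be the variety of lines on a smooth cubic fourfold. It is a hyperk\"ahler fourfold \cite{bd}, cut out by a section of $\Sym^3\Uc^\vee$. The hyperplane section $M$ has $-K_M=3\xi$, where $\xi$ is the relative hyperplane class. This class is nef. It is also big, because $\xi$ defines the map $\PP(\Sym^3\Uc)\to\PP(\Sym^3\CC^6)$, which is injective away from the cubes.

Thus $D^b(F)$ is the orthogonal of an exceptional collection on a weak Fano manifold. It also has a Fano host, the Hilbert square of the cubic \cite{bfr}. By Corollary \ref{cor:list}, no Fano host of $F$ has exceptional complement.

\section{Derived embeddings and Fano dimension}

\subsection{Setup and general strategy}
We now allow an arbitrary complement. Then $\Phi^H$ no longer commutes with $L$, and we need a property of $B$ which is inherited by subspaces. Let
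\[
R(a,b):=\tfrac12\bigl(B(a,b)+\overline{B(b,a)}\bigr)
\]
be the Hermitian part of $B$, so that $R(a,a)=\Rea B(a,a)$.

\begin{definition}
A complex subspace $U\subset H_V(Z)_\CC$ is \emph{semipositive} if $R|_U$ is positive semidefinite and $B$ vanishes identically on the radical of $R|_U$.
\end{definition}

The radical of a semidefinite form is its set of null vectors. Hence every subspace of a semipositive space is semipositive. We show that this property detects small depth, and then use the fact that the depth on a Fano manifold is bounded in terms of its dimension.

\subsection{Semipositivity and depth}

\begin{proposition}\label{prop:semipositive}
Let $V$ occur in a variety $Z$ of dimension $m$. Then $H_V(Z)_\CC$ is semipositive if and only if one of the following holds:
\begin{enumerate}
\item $\delta_V(Z)=0$;
\item $\delta_V(Z)=1$, and $Q(a,La)>0$ for all nonzero $a\in H_V^{m-1}(Z)_\CC$.
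\end{enumerate}
The form $R$ is positive definite in the first case and degenerate in the second.
\end{proposition}

\begin{proof}
Write $H^j=H^j_V(Z)_\CC$. By \eqref{eq:serre} and the properties of $C$,
\[
\overline{B(b,a)}=\chi(C\overline b,a)=\chi(a,SC\overline b)=(-1)^wB(a,Sb)=(-1)^{m+w}Q(a,e^{-L/2}b).
\]
Therefore
\begin{equation}\label{eq:R}
R(a,b)=
\begin{cases}
Q\bigl(a,\cosh(L/2)\,b\bigr)&\text{if $\delta_V(Z)$ is even},\\
Q\bigl(a,\sinh(L/2)\,b\bigr)&\text{if $\delta_V(Z)$ is odd}.
\end{cases}
\end{equation}
In case (1) all classes are primitive of middle degree for any ample class, and $R=Q$ is positive definite by \eqref{eq:HR}. In case (2) we have $R(a,b)=\frac12Q(a,Lb)$. This form is semidefinite with radical $H^{m+1}\neq0$, and $B$ vanishes on $H^{m+1}$ for degree reasons.

Conversely, suppose that $H_V(Z)_\CC$ is semipositive, and let $K$ be the radical of $R$. The form $B$ vanishes on $H^{>m}$, so $H^{>m}\subset K$. If the depth is even, then $R$ is nondegenerate by \eqref{eq:R}. Thus $H^{>m}=0$ and we are in case (1).

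If the depth is odd, then $K=\ker L$ by \eqref{eq:R}. Now $H^m=0$, so $H^{>m}$ has half the dimension of $H_V(Z)_\CC$. Since $K$ is totally isotropic for the nondegenerate form $B$, we conclude that $\ker L=H^{>m}$. By Poincar\'e duality, the vanishing of $L$ on $H^{\geq m+1}$ implies its vanishing on $H^{\leq m-3}$. Hence $H^{\leq m-3}\subset H^{>m}$, so $H^{\leq m-3}=0$ and the depth is one. Finally $R$ is positive definite on the complement $H^{m-1}$ of $K$, which gives case (2).
\end{proof}

\begin{theorem}\label{thm:depth}
Let $X$ be a Fano host of $Y$, and let $V\neq\QQ$ occur in $Y$, with level $k$. Then
\[
\dim X-k-2\ \geq\ \delta_V(X)\ \geq\ \min(\delta_V(Y),2).
\]
Moreover $\delta_V(X)\geq2$ if $\delta_V(Y)=1$ and $Q(a,La)\leq0$ for some nonzero $a\in H_V^{n-1}(Y)_\CC$, where $n=\dim Y$.
\end{theorem}

\begin{proof}
By Kodaira vanishing $h^{p,0}(X)=0$ for $p>0$. Hence a Hodge structure of level $k>0$ occurs in $X$ only in degrees at least $k+2$. This is the first inequality.

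For the other statements we may assume $\delta_V(X)\leq1$. Since $c_1(X)$ is ample, $H_V(X)_\CC$ is semipositive by \eqref{eq:HR} and Proposition \ref{prop:semipositive}, and $R$ is definite if $\delta_V(X)=0$. By Lemma \ref{lem:adjoint} these properties pass to $H_V(Y)_\CC$. We conclude by applying Proposition \ref{prop:semipositive} to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:introbound}]
Choose $V$ contributing to $H^{p,q}(Y)$. It has level at least $p-q$ and depth at least $n-p-q$, so Theorem \ref{thm:depth} gives the first bound. For the second, choose $V$ contributing to $H^{n-1,0}(Y)$. It has level $n-1$ and depth one. By Lemma \ref{lem:canonical} and Theorem \ref{thm:depth} we get $\dim X-(n-1)-2\geq2$.
\end{proof}

\begin{remark}
Let $\Gamma$ and $T$ be as in Section \ref{sec:examples}. For $j=0,1,2$ the variety $T\times\PP^j$ hosts $\Gamma\times\PP^j$. By Theorem \ref{thm:introbound}, the Fano dimension of $\Gamma\times\PP^j$ is exactly $3+j$.
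\end{remark}

\begin{remark}
Isomorphic rational Hodge cores do not imply a derived embedding. Let $Y$ be a bielliptic surface with Albanese curve $E$. Let $T'$ be the blow-up of $\PP^3$ along $E$, embedded as a quartic, and put $X=T'\times\PP^1$. This is a Fano fourfold with $H^{j+2}_{\rm tr}(X)(1)\simeq H^j_{\rm tr}(Y)$ for all $j$. It hosts $E\times\PP^1$, whose rational Hodge structures are those of $Y$. However, no Fano fourfold hosts $Y$, by Theorem \ref{thm:introbound}.
\end{remark}

\subsection{Calabi--Yau categories}
Let $i:\Ac\hookrightarrow D^b(X)$ be an admissible subcategory, with its induced dg enhancement, and let $i^*$ and $i^!$ be the left and right adjoints of $i$. The projections $\Pi'=ii^*$ and $\Pi=ii^!$ are Fourier--Mukai functors \cite[Theorem 7.1]{kuznetsov}. The first is left adjoint to the second, and $\Pi'\Pi\simeq\Pi\simeq\Pi\Pi$. We put $H(\Ac)=\im\Pi^H$.

By Lemma \ref{lem:adjoint}, for $a\in H(\Ac)$ and $b\in H(X)$ we have
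\begin{equation}\label{eq:projection}
\chi(a,b)=\chi(a,\Pi^Hb).
\end{equation}
Thus $\chi$ is nondegenerate on each $H_V(\Ac)$. We say that $\Ac$ is \emph{$d$-Calabi--Yau} if its Serre functor $i^!S_Xi$ is isomorphic to $[d]$ as a dg bimodule. In this case \eqref{eq:serre} and \eqref{eq:projection} give
\begin{equation}\label{eq:cy}
\chi(b,a)=(-1)^d\chi(a,b)\qquad\text{for }a,b\in H(\Ac).
\end{equation}

\begin{corollary}\label{cor:cy}
Let $X$ be a Fano manifold of dimension $N$, and let $\Ac\subset D^b(X)$ be a $d$-Calabi--Yau admissible subcategory. Suppose that $H_V(\Ac)\neq0$, where $V\neq\QQ$ has weight $w$ and level $k$.
\begin{enumerate}
\item If $H_V(\Ac)=H_V(X)$, then $V$ occurs only in the middle cohomology of $X$, and $w\equiv N\equiv d\pmod2$.
\item If $w\not\equiv d\pmod2$, then $N\geq k+4$.
\end{enumerate}
In particular, suppose that $d=2$ and that $\Ac$ has nonzero odd cohomology, as a noncommutative abelian surface does. Then $N\geq5$, and the orthogonal of $\Ac$ is not generated by an exceptional collection.
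\end{corollary}

\begin{proof}
In (1), comparing \eqref{eq:serre} with \eqref{eq:cy} gives $(-1)^Ne^{-L}=(-1)^d$ on $H_V(X)$. Hence $N\equiv d$ and $L=0$ on $H_V(X)$. By hard Lefschetz, $H_V(X)$ lies in degree $N$, and so $w\equiv N$.

In (2), equation \eqref{eq:cy} gives $\overline{B(b,a)}=(-1)^{d+w}B(a,b)=-B(a,b)$ on $H_V(\Ac)_\CC$. Thus $R$ vanishes on this space while $B$ does not, and $H_V(X)_\CC$ is not semipositive. By Proposition \ref{prop:semipositive} and \eqref{eq:HR} we get $\delta_V(X)\geq2$. As in Theorem \ref{thm:depth}, $N\geq k+2+\delta_V(X)$.

For the last statement take $V$ of weight one, and use the argument of Remark \ref{rem:exceptional}.
\end{proof}

\begin{remark}
The sign in Theorem \ref{thm:hodge} is insensitive to replacing $c_1$ by $-c_1$ when the depth is even. We do not know whether a variety with nef canonical class and a Fano partner can have transcendental cohomology outside the middle degree.
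\end{remark}

\end{document}
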